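\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lx}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\title{Real structures on symmetric spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

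\begin{abstract}
Moser-Jauslin and Terpereau determined when a symmetric space of a complex semisimple group carries an equivariant real structure, and how many such structures there are up to equivalence. We give a short proof of their theorem, based on root subgroups and linear algebra. It uses no compactification, no theory of spherical varieties, and no classification.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected semisimple complex algebraic group and let $\theta$ be an involution of $G$. The \emph{symmetric spaces} attached to $\theta$ are the varieties $G/H$ with $G^\theta\subseteq H\subseteq N_G(G^\theta)$. Once a real group structure $\sigma$ on $G$ is chosen, one wants to know whether $G/H$ has a real structure compatible with $\sigma$, and to count these structures.

Both problems were solved in terms of $\theta$ by Moser-Jauslin and Terpereau \cite{MJT21}, following their work on horospherical varieties \cite{MJT22}. For arbitrary spherical homogeneous spaces, Borovoi and Gagliardi \cite{BG} gave an existence criterion in terms of combinatorial invariants, which extends results of Akhiezer and Cupit-Foutou \cite{ACF14} and of Snegirov \cite{Sne20}. These works rely on the geometry of spherical varieties. The purpose of this note is to show that the symmetric case can be settled without it.

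We prove the following statement, which is \cite[Th.~0.1]{MJT21} together with its counting formula (see Th.~\ref{th:existence} and Prop.~\ref{prop:count}). Here $\Gamma=\Gal(\C/\R)=\{1,\gamma\}$.

\begin{theorem}[Moser-Jauslin--Terpereau]\label{th:main}
With $G$, $\theta$, $H$ and $\sigma$ as above, $G/H$ carries a $(G,\sigma)$-equivariant real structure exactly when these three conditions are met:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=8mm]
\item\label{a} some inner automorphism of $G$ conjugates $\theta$ to $\sigma\circ\theta\circ\sigma$;
\item\label{b} $H/G^\theta$ is stable under the action of $\Gamma$ on $N_G(G^\theta)/G^\theta$ coming from $\sigma$;
\item\label{c} the class $\Delta_H(\sigma)\in H^2(\Gamma,A)$ vanishes, where $A=N_G(H)/H$.
\end{enumerate}
\textup{(}The action and the class are recalled in Def.~\ref{def:invariants}.\textup{)} In that case the structures fall into $2^n$ equivalence classes, where the integer $n\geq0$ is given by
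\[
2^n=\frac{|A^+|\cdot|A^-|}{|A|},\qquad A^{\pm}=\{a\in A\mid \lx{\gamma}{a}=a^{\pm1}\}.
\]
\end{theorem}

\begin{remark}
In \cite{MJT21} the group $G$ is taken to be simply-connected. We will not need this hypothesis, nor Steinberg's theorem on the connectedness of $G^\theta$.
\end{remark}

The proof in \cite{MJT21} combines a formal twisting argument, which we keep and write out, with three facts. It is the treatment of these facts that changes.
\begin{itemize}[leftmargin=4mm]
\item \emph{If $\sigma$ is quasi-split and \ref{a} holds, then $\sigma$ commutes with a conjugate of $\theta$.} This is the heart of the theorem. In \cite[Prop.~2.5]{MJT21}, which follows \cite{ACF14}, a real structure is extended to the wonderful compactification by means of colored fans. A real point is found on the closed orbit, and Knop's smoothness theorem then provides one on the open orbit. In \cite{BG} the corresponding step takes place in the moduli scheme of Alexeev and Brion. Here we exhibit a family of conjugates of $\theta$, parametrized by $(\C^*)^r$, on which $\sigma$ acts through an antilinear involution $F$ of $\C^r$. A suitable vector $v+F(v)$ is the required fixed point (Prop.~\ref{prop:key}).
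\item \emph{The group $G^\theta$ determines $\theta$.} The proof of \cite[Prop.~2.3]{MJT21} ends with an inspection of the list of symmetric spaces. We use the Killing form instead.
\item \emph{The group $N_G(H)/H$ is finite and abelian.} In \cite[Prop.~1.17]{MJT21} commutativity is derived from sphericity. We embed $N_G(G^\theta)/G^\theta$ in the center of $G$.
\end{itemize}

\begin{remark}
The complex ingredients of our proof are classical, and we prove them only to keep the note self-contained. For Lem.~\ref{lem:normalizer}, \ref{lem:adapted} and \ref{lem:coordinates}, see Vust \cite{Vus74} and De Concini--Procesi \cite[\S~1]{DCP83}. Lem.~\ref{lem:unique} is a form of the conjugacy results behind the theory of Satake diagrams; compare \cite{Hel88}. Our contribution is to deduce Prop.~\ref{prop:key} directly from them, by the averaging trick of Hilbert's Theorem~90.

The space $\C^r$ above is the affine toric slice of the compactification of \cite{DCP83}, although we never use this. Our argument may thus be viewed as a linear version of that of \cite{ACF14}. It is also akin to that of \cite{BG}, where a Galois-fixed point is likewise found in a torus orbit. The joint action of $\theta$ and of a Galois group on the roots is the basis of Helminck's classification of rational involutions \cite{Hel00}, which Leslie \cite{Les24} applies to descend involutions to quasi-split groups.
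\end{remark}

The definitions and the preliminary lemmas are gathered in \S~\ref{sec:background}. The existence criterion is established in \S~\ref{sec:existence}, and the counting formula in \S~\ref{sec:count}.

\bigskip

\noindent\textbf{Convention.}
Throughout, $G$ is a connected semisimple complex algebraic group with center $Z$ and Lie algebra $\lie g$, and $\theta$ is a regular group involution of $G$. We put $K=G^\theta$ and $N=N_G(K)$, and $H$ is a group with $K\subseteq H\subseteq N$. A regular or antiregular automorphism $\psi$ of $G$ and its differential are denoted by the same letter, and $\lx{\psi}{\theta}=\psi\circ\theta\circ\psi^{-1}$. When $\psi$ is the inner automorphism $\inn_g\colon x\mapsto gxg^{-1}$, we write
\begin{equation}\label{eq:conj}
\lx{g}{\theta}=\inn_g\circ\theta\circ\inn_g^{-1}=\inn_{g\theta(g)^{-1}}\circ\theta
\end{equation}
and call this involution a \emph{conjugate} of $\theta$. The basic structure theory of semisimple groups \cite{Hum75} and of their Lie algebras is used freely.

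\section{Background on real structures and involutions}\label{sec:background}

\subsection{Real group structures}
A \emph{real group structure} on $G$ is an antiregular group involution $\sigma$. It is \emph{quasi-split} if it stabilizes a Borel subgroup $B$, and it then stabilizes a maximal torus of $B$ as well \cite[Th.~18.2]{Bor91}. Every real group structure can be written $\inn_c\circ\sigma_{qs}$ with $c\in G$ and $\sigma_{qs}$ quasi-split \cite[Prop.~7.2.12]{Con14}. These two standard facts are all that we quote about real groups.

\subsection{Equivariant real structures}
A \emph{$(G,\sigma)$-equivariant real structure} on $G/H$ is an antiregular involution $\mu$ of $G/H$ with $\mu(g\cdot x)=\sigma(g)\cdot\mu(x)$ for all $g$ and $x$. Two of them are \emph{equivalent} if they are conjugate under a $G$-automorphism of $G/H$, that is, under a map $r_b\colon gH\mapsto gbH$ with $b\in N_G(H)/H$.

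\begin{lemma}[{cf.\ \cite[Lem.~2.4]{MJT22}}]\label{lem:mu}
The $(G,\sigma)$-equivariant real structures on $G/H$ are the maps $gH\mapsto\sigma(g)yH$, where $y\in G$ satisfies
\begin{equation}\label{eq:y}
\sigma(H)=yHy^{-1}\qquad\text{and}\qquad\sigma(y)y\in H.
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is such a structure and $\mu(eH)=yH$, then $\mu(gH)=\sigma(g)yH$, and comparing stabilizers gives the first condition. Conversely, under the first condition this formula defines an antiregular equivariant map. Its square is $gH\mapsto g\sigma(y)yH$, whence the second condition.
\end{proof}

\subsection{Symmetric subgroups}
Write $\lie g=\lie k\oplus\lie p$ for the decomposition into the eigenspaces of $\theta$ for $+1$ and $-1$. Thus $\lie k$ is the Lie algebra of $K$.

\begin{lemma}\label{lem:normalizer}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=8mm]
\item\label{n1} The map $\phi\colon g\mapsto g\theta(g)^{-1}$ induces an injective homomorphism $N/K\to Z$.
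\item\label{n2} If $\psi$ is a regular or antiregular automorphism of $G$ with $\psi(H)=H$, then $\lx{\psi}{\theta}=\theta$.
\item\label{n3} We have $N_G(H)=N$, and $A=N/H$ is a finite abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
The Killing form is non-degenerate and $\theta$-invariant, so $\lie p=\lie k^\perp$. Hence an involution is determined by its fixed Lie algebra, and
\begin{equation}\label{eq:killing}
\psi(\lie k)=\lie k\iff\lx{\psi}{\theta}=\theta\iff\psi(K)=K.
\end{equation}
Taking $\psi=\inn_g$ and using \eqref{eq:conj}, we get $N=\phi^{-1}(Z)$. For $g,h\in N$ we then have $\phi(gh)=g\phi(h)\theta(g)^{-1}=\phi(g)\phi(h)$, and the kernel is $K$. This is \ref{n1}. So $N/K$ is finite and abelian, and $H$ is a closed normal subgroup of $N$ with Lie algebra $\lie k$. Now \eqref{eq:killing} gives \ref{n2} and the inclusion $N_G(H)\subseteq N$, and \ref{n3} follows.
\end{proof}

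\subsection{Involutions and roots}
Fix a Borel subgroup $B$ and a maximal torus $T\subseteq B$, and let $\Pi$ be the set of simple roots. Characters of $T$ are written additively. If $\theta$, resp.\ $\sigma$, stabilizes $T$, it acts on characters by $\theta\chi=\chi\circ\theta$, resp.\ $\sigma\chi=\overline{\chi\circ\sigma}$. It then maps the root space $\lie g_\alpha$ to $\lie g_{\theta\alpha}$, resp.\ $\lie g_{\sigma\alpha}$.

\begin{definition}
The involution $\theta$ is \emph{adapted} to $(B,T)$ if $\theta(T)=T$ and, for each root $\alpha>0$, either $\theta\alpha<0$ or $\theta$ is the identity on $\lie g_\alpha\oplus\lie g_{-\alpha}$.
\end{definition}

\begin{lemma}\label{lem:adapted}
Some conjugate of $\theta$ is adapted to $(B,T)$.
\end{lemma}

\begin{proof}
All pairs $(B,T)$ being conjugate, it is enough to find one to which $\theta$ is adapted. Let $\lie a\subseteq\lie p$ be a maximal subspace of commuting semisimple elements. Its centralizer in $\lie g$ is a $\theta$-stable Levi subalgebra $\lie z\oplus\lie s$, with center $\lie z\supseteq\lie a$ and with $\lie s$ semisimple. If $x\in\lie s\cap\lie p$, then its semisimple part also lies in $\lie s\cap\lie p$, and so by maximality in $\lie s\cap\lie a=0$. Thus $\lie s\cap\lie p$ consists of nilpotent elements, and the Killing form of $\lie s$ vanishes on it. As it is also orthogonal to $\lie s\cap\lie k$, it is zero. In other words, $\theta$ is the identity on $\lie s$.

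The sum of $\lie z$ and of a Cartan subalgebra of $\lie s$ is therefore a $\theta$-stable Cartan subalgebra of $\lie g$. Pick $h\in\lie a$ with $\re\alpha(h)\neq0$ for all roots $\alpha$ not vanishing on $\lie a$, and a system of positive roots containing those with $\re\alpha(h)>0$. If a root $\alpha>0$ vanishes on $\lie a$, then $\lie g_{\pm\alpha}\subseteq\lie s$. Otherwise $\theta\alpha<0$, because $\theta(h)=-h$.
\end{proof}

\begin{lemma}\label{lem:coordinates}
Let $\theta$ be adapted to $(B,T)$, and put $\Sigma=\{\alpha-\theta\alpha\mid\alpha\in\Pi\}\setminus\{0\}$. Then $\lx{t}{\theta}\mapsto(\chi(t))_{\chi\in\Sigma}$ is a well-defined bijection from $\{\lx{t}{\theta}\mid t\in T\}$ to $(\C^*)^\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, we have $\lx{t}{\theta}=\theta$ if and only if all simple roots are trivial on $t\theta(t)^{-1}$, that is, $\chi(t)=1$ for all $\chi\in\Sigma$. So the map is well-defined and injective. For surjectivity it suffices to see that the set $\Sigma$ is linearly independent.

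Let $\Pi_0$ be the set of simple roots fixed by $\theta$. In the basis $\Pi\setminus\Pi_0$ of $\Z\Pi/\Z\Pi_0$, the matrix of $-\theta$ has non-negative integer entries and is its own inverse, so it is a permutation matrix. Hence there is an involution $\alpha\mapsto\alpha^*$ of $\Pi\setminus\Pi_0$ with $\alpha^*+\theta\alpha\in\Z\Pi_0$. This element is fixed by $\theta$, which means that $\alpha-\theta\alpha=\alpha^*-\theta\alpha^*$. Each orbit $\{\alpha,\alpha^*\}$ thus contributes a single element to $\Sigma$, congruent to $\alpha+\alpha^*$ modulo $\Z\Pi_0$. Since the orbits are disjoint, these elements are independent.
\end{proof}

\section{Existence of equivariant real structures}\label{sec:existence}

We first check that the family of Lem.~\ref{lem:coordinates} contains every adapted conjugate of $\theta$. This is what will make it stable under a quasi-split real group structure.

\begin{lemma}\label{lem:unique}
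If $\theta$ and $\lx{g}{\theta}$ are both adapted to $(B,T)$, then $\lx{g}{\theta}=\lx{t}{\theta}$ for some $t\in T$.
\end{lemma}

\begin{proof}
Let $\lie b$ be the Lie algebra of $B$. A negative root vector $x$ either lies in $\lie k$ or satisfies $\theta(x)\in\lie b$, in which case $x=(x+\theta(x))-\theta(x)\in\lie k+\lie b$. Hence $\lie b+\lie k=\lie g$, and $BK$ is open in $G$. The same argument applied to $\lx{g}{\theta}$, whose fixed group is $gKg^{-1}$, shows that $BgK$ is open. These two double cosets must meet, so $g\in BK$.

Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. The group $U$ is the product of the positive root subgroups in any order \cite[\S~28.1]{Hum75}. Put first those with $\theta\alpha<0$; the others lie in $K$. We obtain $g\in tuK$ with $t\in T$, $u\in U$ and $\theta(u)\in U^-$. Both $\theta$ and $\lx{u}{\theta}=\lx{t^{-1}g}{\theta}$ stabilize $T$, so \eqref{eq:conj} gives
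\[
u\theta(u)^{-1}\in N_G(T)\cap UU^-.
\]
This intersection is $\{1\}$ by the Bruhat decomposition \cite[\S~28.3]{Hum75}. Thus $u\in K$ and $\lx{g}{\theta}=\lx{t}{\theta}$.
\end{proof}

\begin{proposition}\label{prop:key}
If $\sigma$ is quasi-split and $\lx{\sigma}{\theta}$ is a conjugate of $\theta$, then some conjugate of $\theta$ commutes with $\sigma$.
\end{proposition}

\begin{proof}
Choose $B$ and $T$ stable under $\sigma$. The hypothesis depends only on the conjugacy class of $\theta$, so by Lem.~\ref{lem:adapted} we may take $\theta$ adapted to $(B,T)$. As $\sigma$ permutes the positive roots, $\lx{\sigma}{\theta}$ is adapted too. By Lem.~\ref{lem:unique},
\[
\lx{\sigma}{\theta}=\lx{s}{\theta}\quad\text{for some }s\in T.
\]
In particular $\sigma$ and $\theta$ commute on $T$. Since $\sigma$ permutes $\Pi$, it also permutes $\Sigma$.

For $t\in T$ we have $\lx{\sigma}{(\lx{t}{\theta})}=\lx{\sigma(t)s}{\theta}$. In the coordinates of Lem.~\ref{lem:coordinates}, conjugation by $\sigma$ is therefore the restriction to $(\C^*)^\Sigma$ of the antilinear map
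\[
F\colon\C^\Sigma\to\C^\Sigma,\qquad F(x)_\chi=\chi(s)\,\overline{x_{\sigma\chi}}.
\]
The linear map $F^2$ is the identity on $(\C^*)^\Sigma$, hence everywhere. For $v=(\lambda,\dots,\lambda)$ with $\lambda\in\C^*$, the vector $v+F(v)$ is thus fixed by $F$. Its coordinates $\lambda+\overline{\lambda}\chi(s)$ are all non-zero as soon as $-\lambda/\overline{\lambda}$ avoids the finitely many numbers $\chi(s)$. It then corresponds to an involution $\lx{t}{\theta}$ that commutes with $\sigma$.
\end{proof}

\begin{example}
Let $G=\SL_4$. For $x\in\C^*$, let $\theta_x$ be the conjugation by the reflection of $\C^4$ that fixes $e_2,e_3$ and exchanges $xe_1$ and $e_4$. For the standard pair $(B,T)$, the $\theta_x$ form the family of Lem.~\ref{lem:coordinates}. The quasi-split structure $g\mapsto C\,{}^t\overline{g}^{-1}C$, with $C$ the antidiagonal permutation matrix, acts on it by $x\mapsto\overline{x}$.

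Quasi-splitness cannot be dropped from Prop.~\ref{prop:key}. Indeed, let $\sigma$ be the conjugation by an antilinear map $j\colon\C^4\to\C^4$ with $j^2=-1$. It preserves the conjugacy class of $\theta_1$. If it commuted with a member of this class, then $j$ would stabilize the $(-1)$-eigenline of a reflection, and this is incompatible with $j^2=-1$.
\end{example}

We return to an arbitrary real group structure $\sigma$, and let $\sigma_{qs}$ be a quasi-split one that differs from $\sigma$ by an inner automorphism. If condition \ref{a} holds for $\sigma$, it holds for $\sigma_{qs}$, and by Prop.~\ref{prop:key} some $\lx{g}{\theta}$ commutes with $\sigma_{qs}$. Setting $\sigma_0=\inn_g^{-1}\circ\sigma_{qs}\circ\inn_g$, we can write
\begin{equation}\label{eq:sigma0}
\sigma=\inn_c\circ\sigma_0,\qquad\text{with $c\in G$, $\sigma_0$ quasi-split, and $\sigma_0\circ\theta=\theta\circ\sigma_0$.}
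\end{equation}
The element $z=c\sigma_0(c)$ is central because $\inn_z=\sigma^2$, and $\sigma_0(z)=c^{-1}zc=z$.

\begin{definition}[{\cite[\S~1.1 and Def.~2.8]{MJT21}}]\label{def:invariants}
Assume \ref{a} and choose a decomposition \eqref{eq:sigma0}. Then $\sigma_0$ stabilizes $K$ and $N$, and we let $\gamma$ act on $N/K$ through $\sigma_0$. If \ref{b} also holds, then $\Gamma$ acts on $A=N/H$, and $\Delta_H(\sigma)$ is the class of $zH$ in
\[
H^2(\Gamma,A)=A^+/\{a\cdot\lx{\gamma}{a}\mid a\in A\}.
\]
Equivalently, it is the image of $[c]$ under $H^1(\Gamma,G/Z)\to H^2(\Gamma,Z)\to H^2(\Gamma,A)$.
\end{definition}

The action does not depend on the choice of \eqref{eq:sigma0}, since the embedding $\phi$ of Lem.~\ref{lem:normalizer} carries it to the action of $\sigma$ on $Z$. Neither does the vanishing of $\Delta_H(\sigma)$, since the next proof is valid for every choice.

\begin{theorem}\label{th:existence}
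Conditions \ref{a}, \ref{b} and \ref{c} are together necessary and sufficient for $G/H$ to have a $(G,\sigma)$-equivariant real structure. When they hold, these structures are the pairwise distinct maps
\begin{equation}\label{eq:mua}
\mu_a\colon gH\mapsto c\,\sigma_0(g)\,aH,\qquad\text{where $a\in A$ and $z\cdot a\cdot\lx{\gamma}{a}=1$ in $A$.}
\end{equation}
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:mu} we have to solve \eqref{eq:y}. If $\sigma(H)=yHy^{-1}$, then Lem.~\ref{lem:normalizer}\,\ref{n2}, applied to $\inn_y^{-1}\circ\sigma$, gives $\lx{\sigma}{\theta}=\lx{y}{\theta}$. So \ref{a} is necessary. Assume it from now on, choose \eqref{eq:sigma0}, and substitute $y=cm$. Then \eqref{eq:y} becomes
\[
\sigma_0(H)=mHm^{-1}\qquad\text{and}\qquad z\,\sigma_0(m)\,m\in H.
\]
By Lem.~\ref{lem:normalizer}\,\ref{n2} again, the first equation forces $\lx{m}{\theta}=\lx{\sigma_0}{\theta}=\theta$, that is, $m\in N$. As $N$ normalizes $H$, this equation says precisely that $m\in N$ and $\sigma_0(H)=H$, and the latter is \ref{b}. The second condition then reads $z\cdot a\cdot\lx{\gamma}{a}=1$ for $a=mH\in A$, and it has a solution if and only if \ref{c} holds. Finally $\sigma(g)yH=c\,\sigma_0(g)\,aH$, and $a$ is recovered from $\mu_a(eH)$.
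\end{proof}

\begin{remark}
The other equivalences of \cite[Th.~2.9]{MJT21} are contained in this proof. It shows that $\sigma(H)$, or equivalently $\sigma_{qs}(H)$, is conjugate to $H$ if and only if \ref{a} and \ref{b} hold. In that case $\sigma_{qs}$ stabilizes a conjugate of $H$, so $G/H$ has a $(G,\sigma_{qs})$-equivariant real structure. The converse follows from Lem.~\ref{lem:mu}.
\end{remark}

\section{Counting the equivalence classes}\label{sec:count}

The list \eqref{eq:mua} reduces the rest of Th.~\ref{th:main} to a computation in the finite abelian group $A$.

\begin{proposition}\label{prop:count}
If \ref{a}, \ref{b} and \ref{c} hold, then the number of equivalence classes of $(G,\sigma)$-equivariant real structures on $G/H$ is $|A^+|\cdot|A^-|/|A|$, and it is a power of $2$.
\end{proposition}

\begin{proof}
The parameters $a$ in \eqref{eq:mua} form a coset of $A^-$. The homomorphism $d\colon A\to A^-$ given by $d(b)=b\cdot(\lx{\gamma}{b})^{-1}$ has kernel $A^+$, and \eqref{eq:mua} shows that
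\[
r_b\circ\mu_a\circ r_b^{-1}=\mu_{a\,d(b)}.
\]
The number of classes is thus $|A^-/d(A)|=|A^-|\cdot|A^+|/|A|$. For $b\in A^-$ we have $b^2=d(b)$, so $A^-/d(A)\simeq(\Z/2\Z)^n$ for some $n\geq0$.
\end{proof}

\begin{remark}
This agrees with \cite[Prop.~3.4]{MJT21}, where $\Gamma$ acts on $A$ through conjugation by a real structure and $A$ is replaced by its $2$-primary part. Indeed $\mu_a\circ r_b\circ\mu_a^{-1}=r_{\lx{\gamma}{b}}$, and the odd part of $A$ contributes a factor $1$ because the result is a power of $2$.
\end{remark}

\begin{example}
Let $G=\SL_{16}\times\SL_{16}$ and $\sigma(g_1,g_2)=(\overline{g_2},\overline{g_1})$, and let $\theta$ be the standard involution with $K=\Sp_{16}\times\Sp_{16}$. We can take $\sigma_0=\sigma$ and $c=1$. The map $\phi$ identifies $N/K$ with the group of pairs $(x,y)$ of eighth roots of unity, and $\lx{\gamma}{(x,y)}=(y^{-1},x^{-1})$. The character $f(x,y)=xy^{-3}$ satisfies $f\circ\gamma=f^3$. If $H/K=\ker f$, then \ref{a}, \ref{b} and \ref{c} hold, $A$ is cyclic of order $8$, and $\lx{\gamma}{a}=a^3$. The number of classes is $2\cdot4/8=1$.

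So a cyclic group $A$ of even order need not give two classes, and \cite[Cor.~3.6]{MJT21} should be read with the assumption that $\gamma$ acts trivially or by inversion on the $2$-primary part of $A$. This has no effect on Th.~\ref{th:main}.
\end{example}

\end{document}
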